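# A short proof of the scale-free unique continuation principle for spectral projectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the scale-free unique continuation principle of Nakić, Täufer, Tautenhahn and Veselić, with the full constant $\delta^{K_0(1+\|V\|_\infty^{2/3}+|E|^{1/2})}$ and for Dirichlet, Neumann and periodic boundary conditions. We run the heat equation backwards, integrate the square of the solution against a sum of Gaussians centred at the observation balls, and compare the result at three times. The proof uses no Carleman estimate. It gives the explicit value $K_0=56\,d\log_2(22\sqrt d)$, whose order of growth in the dimension $d$ is optimal.

## 1. The theorem

Let $d,L\ge1$ be integers and let $0<\delta<1/2$. Put $\Lambda=(-L/2,L/2)^d$ and $Q_j=j+(-1/2,1/2)^d$ for $j\in\mathbb Z^d$. Let $z_j$ be any points with $B(z_j,\delta)\subset Q_j$, and set
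$$S=\Lambda\cap\bigcup_{j\in\mathbb Z^d}B(z_j,\delta).$$
Let $V$ be real, measurable and bounded, and let $H=-\Delta+V$ on $L^2(\Lambda)$ with Dirichlet, Neumann or periodic boundary conditions. Finally, let $E\in\mathbb R$, and let $\psi$ be a complex linear combination of eigenfunctions of $H$ with eigenvalues at most $E$. Such combinations form a finite-dimensional space.

The following is the main theorem of [12] (Theorem 2.1 there).

**Theorem 1** (Nakić–Täufer–Tautenhahn–Veselić). *There is $K_0$, depending only on $d$, such that*
$$\int_S|\psi|^2\ \ge\ \delta^{K_0\left(1+\|V\|_\infty^{2/3}+|E|^{1/2}\right)}\int_\Lambda|\psi|^2 .$$

We prove it in the following explicit form, where $E_+=\max\{E,0\}$.

**Theorem 2.** *Suppose $|V|\le M$, and put $\kappa=d+(dM)^{2/3}+(dE_+)^{1/2}$. Then*
$$\int_S|\psi|^2\ \ge\ \Big(\frac{\delta}{11\sqrt d}\Big)^{56\kappa}\int_\Lambda|\psi|^2 .$$

Since $\delta<1/2$, we have $\delta/(11\sqrt d)\ge\delta^{\log_2(22\sqrt d)}$. Also $\kappa\le d\,(1+M^{2/3}+|E|^{1/2})$. So Theorem 2 implies Theorem 1 with
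$$K_0=56\,d\log_2(22\sqrt d).$$

## 2. Previous work and what is new

**Known proofs.** Rojas-Molina and Veselić [17] proved a scale-free estimate for single eigenfunctions, and Klein [8] extended it to short energy intervals. Theorem 1 was announced in [12], where it is applied to Wegner estimates, and was proved in [13].

The proof in [13] extends $\psi$ to a solution of an elliptic equation in $d+1$ variables. It quotes two Carleman estimates: one with a boundary term, from Lebeau and Robbiano [10], and one with a singular weight, from Nakić, Rose and Tautenhahn [11]. Each is turned into a local interpolation inequality by means of cutoff functions. These inequalities are then nested and summed by a covering argument. The extensions to unbounded domains [14] and singular potentials [6] also follow the Carleman route. To my knowledge, it is the only route by which Theorem 1 has been proved at full strength.

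**Ideas used here.** Our tool is logarithmic convexity, which goes back to Agmon and Nirenberg [1] and, with a Gaussian weight, to Poon [16]. We also borrow the following ideas.

- Bardos and Phung [3] and Phung [15] compare a Gaussian-weighted norm at three times, and split the most concentrated Gaussian into a ball and a tail. For the Dirichlet Laplacian on a convex domain and one ball, [15, Theorem 1.1] gives a spectral inequality with constant $4\exp(K_\varepsilon\delta^{-\varepsilon}\sqrt E)$. Here $K_\varepsilon$ depends on the size of the domain.
- Apraiz, Escauriaza, Wang and Zhang [2] observed that one-time estimates for the heat equation imply spectral inequalities.
- Camliyurt and Kukavica [5] and Kukavica and Le [9] use similarity variables and the time scale $M^{-2/3}$ to bound the vanishing order of periodic solutions of parabolic equations.
- Buffe and Phung [4] use one frequency function for several weighted copies of a solution, in order to treat a Neumann boundary.

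Duan, Wang and Zhang [7] have applied the frequency method to the heat equation on $\mathbb R^d$ with equidistributed observation sets. They localize around each ball with cutoff functions, and their theorem leaves the dependence on the radius unspecified.

**What is new.** We apply logarithmic convexity once, to the sum of the untruncated Gaussians of all the balls. This sum obeys pointwise bounds that do not depend on $L$, so the estimate is scale-free from the start. The extra elliptic variable, both Carleman estimates, the cutoff errors, the local interpolation inequalities and their summation all become unnecessary. The explicit constant in Theorem 2, and the resulting sharp order of $K_0(d)$ in Section 5, also appear to be new.

None of the results cited above is used in the proof. We need only the spectral theorem and the smoothness of solutions of $-\Delta\phi+V\phi=\lambda\phi$ for smooth $V$.

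## 3. Logarithmic convexity

**Lemma.** *Let $0<h<T$ and let $Z\subset\mathbb R^d$ be finite and nonempty. Let $u$ be smooth on $[h,T]\times\mathbb R^d$, bounded together with each of its derivatives, with $u(t,\cdot)\not\equiv0$ for every $t$. Suppose that*
$$\partial_tu=-\Delta u+Vu,\qquad |V|\le M,$$
*and define*
$$J(t)=\sum_{z\in Z}\int_{\mathbb R^d}|u(t,x)|^2\,e^{-|x-z|^2/(4t)}\,dx .$$
*Then there is a convex function $f$ on $[\log h,\log T]$ such that*
$$|\log J(e^s)-f(s)|\le 2MT+\tfrac14M^2T^2\qquad\text{for all } s\in[\log h,\log T].$$

*Proof.* We work in $L^2(\mathbb R^d,e^{-|y|^2/4}dy;\mathbb C^Z)$, and write $\langle\cdot,\cdot\rangle$ for the real part of its inner product. Define $v=(v_z)_{z\in Z}$ by
$$v_z(s,y)=u(e^s,\,z+e^{s/2}y).$$
Then $J(e^s)=e^{ds/2}\|v(s)\|^2>0$. Every derivative of $v$ grows at most polynomially in $y$, uniformly in $s$. We may therefore differentiate under the integral and integrate by parts.

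With $'=\partial_s$, the chain rule gives
$$v'=Av+g,\qquad A=-\Delta_y+\tfrac12\,y\cdot\nabla_y,\qquad g_z=e^s\,V(z+e^{s/2}y)\,v_z .$$
Here $\|g\|\le Me^s\|v\|$. The operator $A$ does not depend on $s$, and it is symmetric because $A=-e^{|y|^2/4}\operatorname{div}(e^{-|y|^2/4}\nabla\,\cdot\,)$.

Put $N=\langle Av,v\rangle/\|v\|^2$ and $r=Av-Nv$. Then $\langle r,v\rangle=0$ and $v'=r+Nv+g$, so
$$\|v\|^2N'=2\langle Av,v'\rangle-2N\langle v,v'\rangle=2\langle r,v'\rangle=2\|r\|^2+2\langle r,g\rangle\ge-\tfrac12\|g\|^2 .$$
Hence $2N'\ge-M^2e^{2s}$. Moreover,
$$\big(\log J(e^s)\big)'=\frac d2+2N+b,\qquad\text{where } b=\frac{2\langle g,v\rangle}{\|v\|^2}\text{ satisfies } |b|\le2Me^s .$$
Define
$$f(s)=\log J(e^s)-\int_{\log h}^s b+\tfrac14M^2e^{2s}.$$
Then $f''=2N'+M^2e^{2s}\ge0$. The last two terms in the definition of $f$ are bounded in absolute value by $2MT$ and $M^2T^2/4$, respectively. ∎

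## 4. Proof of Theorem 2

From now on $\|\cdot\|$ is the norm of $L^2(\Lambda)$. Steps 1 and 2 are routine reductions.

### Step 1. We may assume $V\in C_c^\infty(\Lambda)$

Choose real $V_k\in C_c^\infty(\Lambda)$ with $|V_k|\le M$ and $V_k\to V$ almost everywhere in $\Lambda$. Let $H_k=-\Delta+V_k$, with the same boundary conditions as $H$. Fix $\varepsilon>0$, and let $P_k$ be the spectral projector of $H_k$ for $(E+\varepsilon,\infty)$. If $H\phi=\lambda\phi$ with $\lambda\le E$, then
$$\varepsilon\|P_k\phi\|\le\|(H_k-\lambda)\phi\|=\|(V_k-V)\phi\|\to0$$
by dominated convergence. Hence $(1-P_k)\psi\to\psi$. It therefore suffices to apply the smooth case to $H_k$, $E+\varepsilon$ and $(1-P_k)\psi$, and then let $k\to\infty$ and $\varepsilon\to0$.

### Step 2. Extension to $\mathbb R^d$

In the periodic case, let $\Gamma$ be the group of translations by $L\mathbb Z^d$. In the other two cases, let $\Gamma$ be the group generated by the reflections in the faces of $\Lambda$. The cubes $\gamma\Lambda$, $\gamma\in\Gamma$, are pairwise disjoint and cover $\mathbb R^d$ up to a null set.

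Extend $V$ by $V(\gamma x)=V(x)$; the extension is smooth. Extend functions in the domain of $H$ periodically, by even reflection (Neumann), or by odd reflection (Dirichlet). This extension commutes with $\Delta$. Indeed, it does so on the eigenbasis of the Laplacian, which consists of products of exponentials, cosines or sines, and the general case follows by expanding in that basis.

Each extended eigenfunction $\phi$ of $H$ thus solves $-\Delta\phi+V\phi=\lambda\phi$ on $\mathbb R^d$ in the sense of distributions, and so is smooth. It is $2L\mathbb Z^d$-periodic, so it is bounded together with each of its derivatives. The modulus of any linear combination of extended eigenfunctions is $\Gamma$-invariant.

### Step 3. The weight

Let $Z=\{z_j:Q_j\subset\Lambda\}$. This is a finite set containing $z_0$. Put
$$w_t(x)=\sum_{\gamma\in\Gamma}\sum_{z\in Z}e^{-|x-\gamma z|^2/(4t)} .$$
We claim that
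$$w_t\ge e^{-d/t}\quad\text{on }\Lambda,\quad\text{for }t>0,\tag{1}$$
$$w_t\le e^{2d}\quad\text{on }\Lambda,\quad\text{for }0<t\le1,\tag{2}$$
$$w_t\le e^{2d}\,e^{-\delta^2/(8t)}\quad\text{on }\Lambda\setminus S,\quad\text{for }0<t\le\tfrac12.\tag{3}$$

*Proof of (1).* Let $x\in\Lambda$. Whether $L$ is odd or even, there is $j$ with $Q_j\subset\Lambda$ and $|x-j|_\infty\le1$. Then $|x-z_j|^2\le 9d/4\le 4d$, so a single term of the sum gives (1).

*Proof of (2).* The points $\gamma z_j$ in the sum lie in the pairwise disjoint unit cubes $\gamma Q_j$. For $y\in\gamma Q_j$ we have $|x-y|^2\le2|x-\gamma z_j|^2+2d$. Hence
$$w_t(x)\le w_1(x)\le e^{d/4}\int_{\mathbb R^d}e^{-|x-y|^2/8}\,dy=e^{d/4}(8\pi)^{d/2}\le e^{2d}.$$

*Proof of (3).* Each ball $B(\gamma z,\delta)$ lies in $S$ if $\gamma$ is the identity, and outside $\Lambda$ otherwise. So for $x\in\Lambda\setminus S$, every distance $\rho=|x-\gamma z|$ is at least $\delta$. For $t\le1/2$ this gives $\rho^2/(4t)\ge\delta^2/(8t)+\rho^2/4$. Thus $w_t(x)\le e^{-\delta^2/(8t)}w_1(x)$, and (3) follows from (2).

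### Step 4. Comparison at three times

Normalize $\|\psi\|=1$ and set
$$T=\frac d\kappa,\qquad m=4\log\frac{11\sqrt d}{\delta},\qquad h=e^{-m}T .$$
Then $T\le1$, $m>1$ and $h<T/e<1/2$. The definition of $\kappa$ gives
$$d\le\frac dT=\kappa,\qquad E_+T\le\kappa,\qquad M^2T^2\le\kappa,\qquad MT\le\sqrt\kappa\le\kappa.\tag{4}$$

Let $u(t)=e^{(t-h)H}\psi$ for $h\le t\le T$. This is a finite sum of eigenfunctions with eigenvalues in $[-M,E]$, so
$$u(h)=\psi,\qquad e^{-Mt}\le\|u(t)\|\le e^{E_+t}.\tag{5}$$
By Step 2, the extension of $u$ satisfies the hypotheses of the Lemma. Splitting $\mathbb R^d$ into the cubes $\gamma\Lambda$ and using the $\Gamma$-invariance of $|u|$, we find
$$J(t)=\int_\Lambda|u(t,x)|^2\,w_t(x)\,dx .$$
By the Lemma and (4), there is a convex function $f$ with $|\log J(e^s)-f(s)|\le3\kappa$.

From (1), (2), (4) and (5) we get
$$\log J(T)\le2d+2E_+T\le4\kappa,\qquad \log J(T/e)\ge-\frac{ed}{T}-\frac{2MT}{e}\ge-4\kappa .$$
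Writing $\sigma=\log T$, we thus have $f(\sigma)\le7\kappa$ and $f(\sigma-1)\ge-7\kappa$. Since $\sigma-1=\frac1m(\sigma-m)+\frac{m-1}{m}\sigma$, convexity gives
$$f(\sigma-m)\ge m\,f(\sigma-1)-(m-1)f(\sigma)\ge7\kappa-14m\kappa .$$
As $\sigma-m=\log h$, it follows that
$$J(h)\ge e^{4\kappa}\,e^{-14m\kappa}.\tag{6}$$

On the other hand, $e^{m/2}=121d/\delta^2$ and $e^{m/2}\ge m$, so
$$\frac{\delta^2}{8h}=\frac{\kappa\,\delta^2e^m}{8d}=\frac{121}{8}\,\kappa\,e^{m/2}\ge14m\kappa .$$
Using (2) on $S$ and (3) on $\Lambda\setminus S$, together with $u(h)=\psi$ and $d\le\kappa$, we obtain
$$J(h)\le e^{2\kappa}\Big(\int_S|\psi|^2+e^{-14m\kappa}\Big).\tag{7}$$
Comparing (6) and (7) yields
$$\int_S|\psi|^2\ge(e^{2\kappa}-1)\,e^{-14m\kappa}\ge e^{-14m\kappa}=\Big(\frac\delta{11\sqrt d}\Big)^{56\kappa}.$$
This proves Theorem 2, and with it Theorem 1. ∎

## 5. Two remarks

**The origin of the exponents.** The proof pays $d/T$ for the Gaussians to reach across a unit cell, $E_+T$ for the growth of the backward heat flow, and $M^2T^2$ for the failure of exact convexity. Balancing the first cost against the second gives $E_+^{1/2}$. Balancing it against the third gives $M^{2/3}$. The dependence on $\delta$ is polynomial because the convexity is in the variable $\log t$, and $h/T$ is a constant multiple of $\delta^4$.

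**The order of $K_0(d)$ is optimal.** Take $L=1$, $V=0$, $E=0$, $\delta=1/5$ and $\psi=1$, with Neumann or periodic boundary conditions. Theorem 1 then says that $5^{-K_0}\le|B(0,\delta)|$. But
$$|B(0,\delta)|\le\int_{\mathbb R^d}e^{\frac d2(1-|x|^2/\delta^2)}\,dx=\Big(\frac{2\pi e\,\delta^2}{d}\Big)^{d/2}\le d^{-d/2}.$$
Hence the smallest admissible constant in Theorem 1 satisfies
$$\tfrac12\,d\log_5d\ \le\ K_0(d)\ \le\ 56\,d\log_2(22\sqrt d).$$

## References

[1] S. Agmon, L. Nirenberg, Lower bounds and uniqueness theorems for solutions of differential equations in a Hilbert space, *Comm. Pure Appl. Math.* 20 (1967), 207–229.

[2] J. Apraiz, L. Escauriaza, G. Wang, C. Zhang, Observability inequalities and measurable sets, *J. Eur. Math. Soc.* 16 (2014). arXiv:1202.4876.

[3] C. Bardos, K. D. Phung, Observation estimate for kinetic transport equations by diffusion approximation, *C. R. Math.* 355 (2017), 640–664.

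[4] R. Buffe, K. D. Phung, Observation estimate for the heat equations with Neumann boundary condition via logarithmic convexity. arXiv:2105.12977.

[5] G. Camliyurt, I. Kukavica, Quantitative unique continuation for a parabolic equation, *Indiana Univ. Math. J.* 67 (2018). arXiv:1711.06730.

[6] A. Dicke, C. Rose, A. Seelmann, M. Tautenhahn, Quantitative unique continuation for spectral subspaces of Schrödinger operators with singular potentials. arXiv:2011.01801.

[7] Y. Duan, L. Wang, C. Zhang, Observability inequalities for the heat equation with bounded potentials on the whole space. arXiv:1910.04340.

[8] A. Klein, Unique continuation principle for spectral projections of Schrödinger operators and optimal Wegner estimates for non-ergodic random Schrödinger operators, *Comm. Math. Phys.* 323 (2013), 1229–1246.

[9] I. Kukavica, Q. Le, On quantitative uniqueness for parabolic equations. arXiv:2107.11698.

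[10] G. Lebeau, L. Robbiano, Contrôle exact de l'équation de la chaleur, *Comm. Partial Differential Equations* 20 (1995), 335–356.

[11] I. Nakić, C. Rose, M. Tautenhahn, A quantitative Carleman estimate for second-order elliptic operators, *Proc. Roy. Soc. Edinburgh Sect. A* 149 (2019).

[12] I. Nakić, M. Täufer, M. Tautenhahn, I. Veselić, Scale-free uncertainty principles and Wegner estimates for random breather potentials, *C. R. Math.* 353 (2015). arXiv:1410.5273.

[13] I. Nakić, M. Täufer, M. Tautenhahn, I. Veselić, Scale-free unique continuation principle for spectral projectors, eigenvalue-lifting and Wegner estimates for random Schrödinger operators, *Anal. PDE* 11 (2018). arXiv:1609.01953.

[14] I. Nakić, M. Täufer, M. Tautenhahn, I. Veselić, Unique continuation and lifting of spectral band edges of Schrödinger operators on unbounded domains (with an appendix by A. Seelmann), *J. Spectr. Theory* 10 (2020). arXiv:1804.07816.

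[15] K. D. Phung, Carleman commutator approach in logarithmic convexity for parabolic equations. arXiv:1802.05949.

[16] C.-C. Poon, Unique continuation for parabolic equations, *Comm. Partial Differential Equations* 21 (1996), 521–539.

[17] C. Rojas-Molina, I. Veselić, Scale-free unique continuation estimates and applications to random Schrödinger operators, *Comm. Math. Phys.* 320 (2013), 245–274.
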